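\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\newcommand{\mC}{\mathfrak C}\newcommand{\mD}{\mathfrak D}\newcommand{\mU}{\mathfrak U}
\newcommand{\mX}{\mathfrak X}\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Nm}{N}

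\begin{document}
\title{Best integral approximations on toric varieties and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral approximation constant of every rational boundary point of a smooth projective split toric variety with irreducible invariant boundary. For arbitrary invariant boundaries, we determine the number fields over which the conjecture of Huang and Wilsch holds. For log Fano pairs, these are the fields of class number one; for weakly log Fano pairs, the unit group must also be infinite. We further prove the conjecture for all log Fano surfaces and disprove it for a weakly log Fano surface over $\QQ$, on which a Zariski dense sequence approximates better than every curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Integral points on an open variety can accumulate at a rational point of its boundary, but only at the price of growing height. This article asks for the exact price, and whether the cheapest approximations lie on a curve.

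\subsection{Approximation constants}
Let $k$ be a number field with ring of integers $\fo$, and let $v$ be an archimedean place. Let $X$ be a smooth projective $k$-variety and $D$ a divisor with geometrically strict normal crossings. Fix a flat projective model $\mX$, let $\mD$ be the closure of $D$, and put $\mU=\mX\setminus\mD$. The pair $(\mX,\mD)$ is \emph{log Fano} if $-K_X-D$ is ample, and \emph{weakly log Fano} if this class is big and nef. It has the \emph{integral Hilbert property} if $\mU(\fo)$ is not thin.

For $x\in D(k)$ and an ample line bundle $L$, the constant $\alpha_v(x,\mU;L)$ is the infimum of all $\alpha>0$ such that $d_v(x,y)^\alpha H_L(y)$ is bounded along some sequence of points $y\in\mU(\fo)$ tending to $x$. Allowing only points on a curve $C$ defines $\alpha_v(x,\mC_0;L)$.

For rational points, such constants were studied by McKinnon~\cite{McK} and McKinnon--Roth~\cite{MR}. McKinnon predicted that they are attained on rational curves. Huang~\cite{Huang} proved this for points in the open orbit of smooth projective split toric varieties with simplicial pseudoeffective cone, and Vojta's conjecture implies it for split surfaces~\cite{MS,LMS}. Huang and Wilsch introduced the integral constants and proposed the following analog. A rational curve is \emph{log rational} if its normalization has at most one geometric point above $D$, and \emph{toroidal} if it has two.

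\begin{conjecture}[{\cite[Conj.~4.8]{HW}}]\label{conj}
Let $(\mX,\mD)$ be weakly log Fano with the integral Hilbert property. If $x\in D(k)$ lies on a minimal stratum, then $\alpha_v(x,\mU;L)=\alpha_v(x,\mC_0;L)$ for some log rational or toroidal curve $C$.
\end{conjecture}

As in \cite[\S\,3.2]{HW}, minimal strata are those of the $v$-analytic Clemens complex. Thus only strata that have a $k_v$-point and are cut out by a $\operatorname{Gal}(\overline{k_v}/k_v)$-stable set of geometric components of $D$ are considered.

\subsection{Toric varieties}
By a \emph{toric pair} we mean the split toric $\fo$-scheme $\mX$ of a regular projective fan $\Sigma$, with $D=\sum_{\rho\in\cA}D_\rho$ for a nonempty set $\cA$ of rays. Huang and Wilsch \cite[Thm.~6.1]{HW} prove their conjecture when the pseudoeffective cone is simplicial, $\cA$ consists of one ray, this ray belongs to a central primitive collection, and $x$ lies in the open orbit of $D$.

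Write $n_\rho$ for the primitive generator of $\rho$, let $L=\cO(\sum a_\rho D_\rho)$, and put $l_\rho(m)=\langle m,n_\rho\rangle+a_\rho$. For $x\in D(k)$, let $A$ and $B$ be the sets of rays inside and outside $\cA$, respectively, with $x\in D_\rho$. Define
\[
\delta(x;L)=\max\Big\{\sum_{\rho\in A}l_\rho(m)\ \Big|\ l_\rho(m)\ge0\text{ for all }\rho,\ \ l_\rho(m)=0\text{ for }\rho\in B\Big\}.
\]
This is the width of a face of the polytope of $L$ in the direction $n_A=\sum_{\rho\in A}n_\rho$.

\begin{theorem}\label{thm:width}
For every toric pair and every $x\in D(k)$, we have $\alpha_v(x,\mU;L)\ge\delta(x;L)$. Equality holds, and is attained on a log rational or toroidal curve, in each of the following cases:
\begin{enumerate}
\item $D$ is irreducible;
\item $k$ has class number one and $x$ lies on every component of $D$;
\item $k$ has class number one, $\fo^\times$ is infinite, and $x$ lies on a minimal stratum.
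\end{enumerate}
\end{theorem}

Part (i) contains \cite[Thm.~6.1]{HW} and removes three of its four hypotheses. The arithmetic conditions needed to remove the fourth are sharp.

\begin{theorem}\label{thm:fields}
Let $k$ be a number field.
\begin{enumerate}
\item Conjecture~\ref{conj} holds for all log Fano toric pairs over $\fo$ if and only if $k$ has class number one.
\item It holds for all weakly log Fano toric pairs over $\fo$ if and only if $k$ has class number one and $\fo^\times$ is infinite.
\end{enumerate}
\end{theorem}

\subsection{Surfaces}
Our toric counterexamples have large dimension. Outside the split toric setting, the conjecture already fails in dimension two.

\begin{theorem}\label{thm:example}
There are a weakly log Fano surface over $\QQ$ with the integral Hilbert property, a rational point $x$ on its minimal stratum, an ample $L$, and a number $\gamma$ such that
\[
\alpha_\infty(x,\mU\cap V;L)\le\gamma<\alpha_\infty(x,\mC_0;L)
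\]
for every dense open $V\subseteq X$ and every curve $C\subset X$.
\end{theorem}

This also answers \cite[Question~4.10]{HW} negatively. In the example, $D$ is reducible but has no real node, so the minimal stratum is a curve. A counterexample on a surface has little room to look different.

\begin{theorem}\label{thm:surfaces}
Conjecture~\ref{conj} holds over every number field, and for every model, if $X$ is a surface and
\begin{enumerate}
\item $x$ is a node of $D$, or
\item $D$ is smooth and $(K_X+D)^2\ge2$, or
\item $-K_X-D$ is ample.
\end{enumerate}
\end{theorem}

The pair studied in \cite[\S\,5]{HW} falls under (ii). We leave open the case of smooth $D$ with $-K_X-D$ of degree one and not ample.

\subsection{Structure of the article}
Section~\ref{sec:curves} collects bounds on curves. Theorem~\ref{thm:width} is proved in Section~\ref{sec:toric} and Theorem~\ref{thm:fields} in Section~\ref{sec:counter}. Sections~\ref{sec:example} and~\ref{sec:surfaces} treat surfaces.

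\subsection{Notation and conventions}
Absolute values satisfy the product formula, and heights are relative to $k$. If $z_i$ are local parameters at $x$, then $d_v(x,y)\asymp\max_i|z_i(y)|_v$ near $x$. Curves are irreducible over $k$ unless they are boundaries. We drop $v$ and $L$ from $\alpha$.

For toric geometry we refer to \cite{CLS}. We write $T$ for the open orbit and $z^u$ for the value at $z$ of a cocharacter $u$. The divisor $\sum a_\rho D_\rho$ corresponds to the function $\varphi$ that is linear on each cone and has $\varphi(n_\rho)=a_\rho$. It is nef if and only if $\varphi$ is convex, and ample if and only if $\varphi$ is strictly convex. A morphism $\phi\colon\PP^1\to X$ meeting $T$ has an \emph{order vector} $u$ at each geometric point, given by $\langle m,u\rangle=\operatorname{ord}(\chi^m\circ\phi)$. That point maps to the orbit of the smallest cone containing $u$, and $\deg\phi^*L$ is the sum of all the values $\varphi(u)$.

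\section{Approximation constants of rational curves}\label{sec:curves}
If $\Delta$ is an effective $\RR$-divisor of class $L$ with multiplicity $\mu$ at $x$, then the decomposition of $H_L$ into local heights gives the Liouville inequality
\begin{equation}\label{eq:liouville}
d_v(x,y)^\mu H_L(y)\gg1\qquad\text{for }y\in X(k)\setminus\operatorname{Supp}\Delta.
\end{equation}
Upper bounds come from the following variant of \cite[Props.~4.1, 4.5]{HW}.

\begin{lemma}\label{lem:upper}
Let $\phi\colon\PP^1_k\to X$ map $\infty$ to $x$, with all local parameters at $x$ vanishing to order at least $m\ge1$ at $\infty$. Assume that $\phi(t_0)$ is integral for some $t_0\in k$. Assume also that $\phi^{-1}(D)=\{\infty\}$, or that $\fo^\times$ is infinite and $\phi^{-1}(D)$ consists of two rational points. Then the image $C$ is log rational or toroidal, and $\alpha(x,\mC_0)\le\deg(\phi^*L)/m$.
\end{lemma}
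\begin{proof}
In the second case, move the other point above $D$ to $0$. The restriction of $\phi$ to $\mathbb A^1$ or $\mathbb G_{\mathrm m}$ spreads out to a morphism to $\mU$ away from finitely many primes, and $\mU(\fo_\fp)$ is open at the remaining ones. So for a sufficiently divisible integer $c$, the point $\phi(t)$ is integral for $t\in t_0+c\fo$ in the first case, and for $t=t_0\epsilon$ with a unit $\epsilon\equiv1\bmod c$ in the second. By the unit theorem, there are such $t$ with $|t|_v\to\infty$ that stay bounded at all other archimedean places. They satisfy $H(t)\ll|t|_v$ and $d_v(x,\phi(t))\ll|t|_v^{-m}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $C$ be a curve with $\alpha(x,\mC_0)<\infty$. Then $C$ is log rational or toroidal. Its normalization $\phi\colon\PP^1\to C$ has a closed point $q$ above $x$, of degree $r\le2$ and branch multiplicity $m$, such that
\[
\alpha(x,\mC_0)\ge (L\cdot C)/\mu,\qquad\mu=rm.
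\]
If $\fo^\times$ is finite, then $C\cap D=\{x\}$.
\end{lemma}
\begin{proof}
The first claim is Siegel's theorem \cite[Thm.~1.1]{HW}. By \cite[Thm.~2.16]{MR}, the constant for all rational points of $C$ is the minimum over $q\in\phi^{-1}(x)$ of $(L\cdot C)/(r_qm_q)$, where $m_q$ is the branch multiplicity and $0\le r_q\le\deg q$. This gives the second claim. A further point of $C\cap D$ would make $\PP^1\setminus\phi^{-1}(D)$ a split torus. If $\fo^\times$ is finite, then $\mC_0(\fo)$ would be finite \cite[Cor.~2.11]{HW}.
\end{proof}

All our counterexamples rest on the next lemma. Its first part is a form of the Mason--Stothers inequality \cite{Mason,Stothers}.

\begin{lemma}\label{lem:rigid}
Let $K$ be a number field, $f\in K(t)$ nonconstant, and $c\in K^\times$. Assume that $f-c$ vanishes to order at least $m\ge1$ at $r\in\{1,2\}$ distinct geometric points $q_i$.
\begin{enumerate}
\item The function $f$ has at least $rm+2-r$ distinct zeros and poles in total.
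\item Suppose that $\dv f=p(Z_+-Z_-)$ for a prime $p$ and effective divisors $Z_\pm$ with $\deg(Z_++Z_-)\le rm$. Then $r=2$, and $K(q_1,q_2)$ contains a primitive $p$th root of unity.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential $df/f$ has simple poles and at least $r(m-1)$ zeros, which proves (i). In (ii), this forces $r=2$. Write $f=\kappa g^p$ with $\kappa\in K^\times$ and $g\in K(t)$ of degree at most $m$. Since $g-g(q_i)$ vanishes to order at least $m$ at $q_i$, the values $g(q_1)$ and $g(q_2)$ differ. Their $p$th powers agree.
\end{proof}

\section{Toric varieties}\label{sec:toric}
\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $m$ attain the maximum defining $\delta=\delta(x;L)$. The effective divisor $\sum l_\rho(m)D_\rho$ has class $L$ and multiplicity $\delta$ at $x$. Its components through $x$ lie in $D$, so it contains no integral point close to $x$. Now \eqref{eq:liouville} gives the lower bound.

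For the upper bound, replace $\mX$ by the toric subscheme $\bigcap_{\rho\in B}\mD_\rho$, with the induced boundary. This preserves $\delta$ and each of the hypotheses, so we may assume $B=\emptyset$. Then $x$ lies in the orbit $O(A)$ of the cone spanned by $A$, and $\delta=\varphi(n_A)+\varphi(-n_A)$.

Write $-n_A=\sum_{\rho\in\sigma(1)}c_\rho n_\rho$ for a cone $\sigma$ and positive integers $c_\rho$, and put
\[
s=n_A+\sum_{\rho\in\sigma(1)\cap A}c_\rho n_\rho=-\sum_{\rho\in\sigma(1)\setminus A}c_\rho n_\rho.
\]
Then $s$ lies in the relative interior of the cone spanned by $A$, and $\varphi(s)+\varphi(-s)=\delta$. Let $y\in T(k)$ map to $x$ under the projection $T\to O(A)$, and set $\phi(t)=y\,t^{-s}$. This morphism has $L$-degree $\delta$ and maps $\infty$ to $x$. The only other point that can map to $D$ is $0$, and it does so precisely if $\sigma(1)$ meets $\cA\setminus A$. This cannot happen in (i) or (ii). By Lemma~\ref{lem:upper}, it remains to find one integral value of $\phi$.

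In (i), let $\cA=\{\rho\}$. No cone contains both $n_\rho$ and $-n_\rho$. Hence the closure in $\mX$ of the orbit of $\phi(0)$ is disjoint from $\mD$, and $\phi(0)$ is integral.

In (ii) and (iii), the set $A$ is maximal among the subsets of $\cA$ that span a cone. As the class number is one, $x$ lifts to an $\fo$-point $(x_\rho)$ of the universal torsor. For each prime $\fp$, the rays with $x_\rho\in\fp$ span a cone and include $A$. Thus $x_\rho$ is a unit for $\rho\in\cA\setminus A$. Replacing the coordinates $x_\rho=0$, $\rho\in A$, by $1$ gives another $\fo$-point of the torsor. Its image $y$ lies in $T(k)\cap\mU(\fo)$ and projects to $x$. For this choice, $\phi(1)=y$ is integral.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The class number was only used to lift $x$ to the torsor. Every ideal becomes principal in a finite extension. So for any $x$ on a minimal stratum of any toric pair, $\alpha=\delta$ holds over all sufficiently large number fields.
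\item For $\mathbb A^2\subset\PP^1\times\PP^1$, $x=(\infty,\infty)$, and $L=\cO(a,b)$, the constant is $a+b$. The formula announced in \cite[Rem.~6.2~(iv)]{HW} gives $\min(a,b)$ and therefore needs to be amended.
\end{enumerate}
\end{remark}

\section{Toric counterexamples}\label{sec:counter}
We treat two cases at once: (I) $\fo^\times$ is finite, and (II) $\fo$ is not a principal ideal domain.

\subsection{The fan}
Start with a regular projective fan $\Sigma^0$ in $\RR^3\subset\RR^4$. We identify rays with their primitive generators.
\begin{enumerate}[label=(\Roman*)]
\item Take the blow-up of $\PP^3$ in a point, with rays $e_1,e_2,e_3,\pm n_0$, where $n_0=-e_1-e_2-e_3$. Let $A=\{e_1,e_2,-n_0\}$ and $\cA=A\cup\{e_3\}$. Then $-n_A=2n_0+e_3$.
\item Take the $\PP^2$-bundle over $\PP^1$ with primitive collections $\{e_1,e_2,n_0\}$ and $\{e_3,e_1-e_3\}$, where $n_0=-e_1-e_2$. Let $A=\cA=\{e_1,e_2\}$. Then $-n_A=n_0$.
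\end{enumerate}
Let $\sigma$ be the smallest cone containing $-n_A$. Its generators, together with $e_1$, are part of a basis of $\ZZ^3$. Fix a prime $p>2[k:\QQ]+1$ and set
\[
w=e_1+pe_4,\qquad n_\pm=-n_A\pm w.
\]
The cones $\tau$ and $\tau+\RR_{\ge0}n_\pm$, for $\tau\in\Sigma^0$, form a complete fan $\Sigma'$. The cones $\sigma_\pm=\sigma+\RR_{\ge0}n_\pm$ are regular. Their lattice points therefore have last coordinate divisible by $p$, so they contain neither of $\pm e_4$.

A convex function $\varphi^0$ on $\Sigma^0$ extends to $\Sigma'$, with value $b$ at $n_\pm$, by
\begin{equation}\label{eq:extend}
u+tw\longmapsto\varphi^0(u+|t|n_A)+b|t|\qquad(u\in\RR^3,\ t\in\RR).
\end{equation}
Writing $\varphi^0$ as a maximum of linear forms shows that the extension is convex if $b\ge\varphi^0(-n_A)$. It is strictly convex if $\varphi^0$ is and the inequality is strict. So $\Sigma'$ is projective.

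Perform star subdivisions at $\pm e_4$, and then at $e_4+n_\rho$ for each $\rho\in\cA$ that spans a cone with $e_4$. Finally, resolve by star subdivisions that keep all regular cones \cite[Thm.~11.1.9]{CLS}. The resulting regular projective fan $\Sigma$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It refines $\Sigma'$ and contains $\Sigma^0$ and $\sigma_\pm$. In particular, no cone contains two rays whose last coordinates have opposite signs.
\item Both $\pm e_4$ are rays, and $e_4$ shares no cone with a ray of $\cA$.
\end{enumerate}
Let $\cR$ be the set of rays of $\Sigma$ outside the linear span of $A$. We shall use that every cone of a projective fan is the zero set of a nonnegative strictly convex function on that fan.

\begin{lemma}\label{lem:L}
There is an ample divisor $L=\sum a_\rho D_\rho$ on $X_\Sigma$ with all $a_\rho>0$, such that $n_+$ and $n_-$ have the same coefficient $a$, and $a_\rho>a$ for all other $\rho\in\cR$.
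\end{lemma}
\begin{proof}
Apply \eqref{eq:extend} with $b=0$ to a nonnegative convex function with zero set $\sigma$. The resulting convex function $\varphi_0\ge0$ has zero set $\sigma_+\cup\sigma_-$. By (a), it vanishes on no rays except $n_\pm$ and those of $\sigma$, and the latter are not in $\cR$.

Let $\varphi_1$ be strictly convex on $\Sigma$ and positive on all rays. Add a multiple of the last coordinate to achieve $\varphi_1(n_+)=\varphi_1(n_-)$. The values at $n_\pm$ and on the rays of $\Sigma^0$ remain positive. A multiple of $\varphi_1+n\varphi_0$, for large $n$, is as required.
\end{proof}

\subsection{The pair}
There is an integral convex function $\psi$ on $\Sigma$ that vanishes on $\cA$ and is positive on all other rays. In case (II), take it strictly convex with zero set the cone spanned by $A$. In case (I), take a multiple of the extension \eqref{eq:extend} of $\max(0,-u_1,-u_2,-u_3)$ with $b=3$. Its divisor is big, because $\psi(u)+\psi(-u)>0$ for $u\ne0$.

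We make this divisor log anticanonical by repeating Cox coordinates. This operation is Ewald's canonical extension \cite{Ewald}; see also \cite[\S\,5]{FHN}. Put $k_\rho=\psi(n_\rho)$ for $\rho\notin\cA$ and $k_\rho=1$ for $\rho\in\cA$. Consider the tuples $(X_{\rho,i})$, $1\le i\le k_\rho$, for which the rays $\rho$ with $X_{\rho,1}=\dots=X_{\rho,k_\rho}=0$ span a cone of $\Sigma$. Let $\mX$ be their quotient by the N\'eron--Severi torus of $X_\Sigma$, where $X_{\rho,i}$ has degree $[D_\rho]$.

This is a smooth projective split toric scheme. It has the same Picard group, effective cone, and nef cone as $X_\Sigma$. Indeed, for both varieties the effective cone is generated by the $[D_\rho]$, and the nef cone is the intersection over all maximal cones $\tau$ of $\Sigma$ of the cones generated by the $[D_\rho]$ with $\rho\notin\tau(1)$. We embed $X_\Sigma$ in $X$ by $X_{\rho,i}=0$ for $i\ge2$, and regard $L$ as an ample class on $X$.

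Let $D$ be defined by $\prod_{\rho\in\cA}X_{\rho,1}=0$. Then $-K_X-D=\sum\psi(n_\rho)[D_\rho]$. So the pair is weakly log Fano in case (I) and log Fano in case (II). If $\tau$ is a maximal cone containing $e_4$, the chart where $X_{\rho,1}$ is invertible for all $\rho\notin\tau(1)$ is an affine space. By (b), it lies in $\mU$. Hilbert's irreducibility theorem thus gives the integral Hilbert property.

Extend the coordinates of the torus of $X_\Sigma$ to $X$ by $\chi_j=\prod_\rho X_{\rho,1}^{(n_\rho)_j}$. The orbit $O(A)\subset X_\Sigma$ has the coordinate $\chi_4$ in case (I), and the coordinates $\chi_3,\chi_4$ in case (II). Let $x\in O(A)$ be given by $\chi_4(x)=1$ and, in case (II), by $\chi_3(x)=c$. Here $c\fo=\mathfrak a\mathfrak b^{-1}$, with coprime nonprincipal ideals $\mathfrak a,\mathfrak b\subset\fo$. In case (I), put $c=1$. The point $x$ lies on a minimal stratum. Set
\[
\gamma=a+\sum_{\rho\in A}a_\rho.
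\]

\begin{proposition}\label{prop:pade}
We have $\alpha(x,\mU)\le\gamma$.
\end{proposition}
\begin{proof}
As in Thue's method, we use Pad\'e approximants to a binomial series. The series $(1-1/t)^{-1/p}\in k[[1/t]]$ is irrational. Its continued fraction gives coprime monic polynomials $P,Q$ of arbitrarily large common degree $n$ with
\[
f=(1-1/t)(P/Q)^p=1+O(t^{-2n-1}).
\]
By Lemma~\ref{lem:rigid}~(i), the polynomial $t(t-1)PQ$ has $2n+2$ distinct roots. Consider
\[
\phi(t)=c^{e_3}\,P(t)^{n_+}\,Q(t)^{n_-}\,(1-1/t)^{e_4}\in X_\Sigma.
\]
Its nonzero order vectors at finite points are $n_\pm$ and $\pm e_4$, so $\phi^{-1}(D)=\{\infty\}$. The order vector at $\infty$ is $2n\,n_A$. Moreover $\chi_4\circ\phi=f$, and $\chi_3\circ\phi=c$ in case (II). Thus $\phi(\infty)=x$, and all local parameters vanish to order at least $2n$. The point $\phi(1)\in D_{e_4}$ is integral by (b). Since $\deg\phi^*L=2n\gamma+a_{e_4}+a_{-e_4}$, Lemma~\ref{lem:upper} gives the claim as $n\to\infty$.
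\end{proof}

\begin{proposition}\label{prop:nocurve}
Every curve $C\subset X$ satisfies $\alpha(x,\mC_0)>\gamma$.
\end{proposition}
\begin{proof}
Suppose not, and take $\phi$, $q$, and $\mu=rm$ from Lemma~\ref{lem:lower}. Then $L\cdot C\le\gamma\mu$. The morphism $\phi$ is given by binary forms $F_{\rho,i}$ of degree $d_\rho=[D_\rho]\cdot C$. No $F_{\rho,1}$ is zero, since $x\in C\not\subset D$. Hence all $d_\rho\ge0$, and $d_\rho\ge\mu$ for $\rho\in A$. Lemma~\ref{lem:L} yields
\begin{equation}\label{eq:budget}
\sum_{\rho\in\cR}d_\rho\le\mu,\quad\text{with equality only if $d_\rho=0$ for all $\rho\in\cR\setminus\{n_\pm\}$.}
\end{equation}
Reduce the relation $\sum d_\rho n_\rho=0$ modulo the span of $A$. It shows that $d_\rho>0$ cannot hold for exactly one $\rho\in\cR$. So $d_\rho<\mu$ for all $\rho\in\cR$. For $i\ge2$, the form $F_{\rho,i}$ vanishes to order at least $m$ at $q$, whence
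\begin{equation}\label{eq:copies}
F_{\rho,i}=0\qquad(\rho\in\cR,\ i\ge2).
\end{equation}

Let $\chi_j$ be a coordinate of $O(A)$; it only involves rays in $\cR$. Suppose that $\chi_j\circ\phi$ is nonconstant. Then Lemma~\ref{lem:rigid}~(i) forces equality in \eqref{eq:budget}. So $j=4$ and
\[
\dv(\chi_4\circ\phi)=p(\dv F_{n_+,1}-\dv F_{n_-,1}).
\]
By Lemma~\ref{lem:rigid}~(ii), the field $k(q)$ contains a primitive $p$th root of unity. This contradicts $[k(q):\QQ]<p-1$. Hence $\chi_4=1$ on $C$, and also $\chi_3=c$ in case (II).

\emph{Case (I).} By \eqref{eq:copies}, the rays $\rho\in\cR$ for which $F_{\rho,1}$ vanishes at a given point span a cone. Their last coordinates are nonzero and, by (a), have the same sign. As $\chi_4$ is constant, there are no such rays. Thus $d_\rho=0$ for $\rho\in\cR$. Also $d_{e_3}=0$, because $C\cap D=\{x\}$. The relation $\sum d_\rho n_\rho=0$ now gives $d_{e_1}e_1+d_{e_2}e_2\in\ZZ n_0$, contradicting $d_{e_1}\ge\mu$.

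\emph{Case (II).} Choose $y\in\mC_0(\fo)$ at which no $X_{\rho,1}$ vanishes. For a prime $\fp$, lift $y$ to the torsor over $\fo_\fp$, and let $\nu_\rho$ be the valuation of $X_{\rho,1}$. Integrality means $\nu_{e_1}=\nu_{e_2}=0$. By \eqref{eq:copies}, the rays $\rho\in\cR$ with $\nu_\rho>0$ span a cone. By (a) and $\chi_4(y)=1$, they lie in $\RR^3$. So there is at most one of them, namely $e_3$ or $e_1-e_3$. From $\chi_3(y)=c$ we get $\nu_{e_1-e_3}=v_\fp(\mathfrak b)$. On the other hand, $\nu_{e_1-e_3}$ is the valuation of $\chi_1(y)/\chi_2(y)$. This element therefore generates $\mathfrak b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The conditions are necessary by Propositions~\ref{prop:pade} and~\ref{prop:nocurve}. Sufficiency in (ii) is Theorem~\ref{thm:width}~(iii). For a log Fano toric pair, the function of $\sum_{\rho\notin\cA}D_\rho$ is nonnegative and strictly convex. Its zero set is a cone of the fan, with set of rays $\cA$. So the minimal stratum lies on every component of $D$, and Theorem~\ref{thm:width}~(ii) applies.
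\end{proof}

\section{Example: a weakly log Fano surface}\label{sec:example}
Let $k=\QQ$ and $K=\QQ(i)$. On $\PP^2$ with coordinates $(a:b:g)$, put $u=(a+bi)/g$ and $\bar u=(a-bi)/g$. Over $R=\ZZ[i,1/2]$, these are torus coordinates for the fan with rays $(1,0)$, $(0,1)$, $(-1,-1)$.

Blow up $(0:0:1)$, creating a curve $S$ with ray $(1,1)$. Then, seven times, blow up the intersection of the latest exceptional divisor with the strict transform of $a^2+b^2=0$. This adds the rays $(j,1)$ and $(1,j)$ for $2\le j\le8$. For $p\in\{5,7\}$, the function
\[
\theta_p=u/\bar u^{\,p+1}
\]
is a coordinate on the divisor of $(p+1,1)$. Blow up the point $\theta_p=1$ of this divisor together with its conjugate. Call the exceptional divisor $E_p=E_p^++E_p^-$, and the resulting surface $X$.

Let $\mX$ be obtained from $\PP^2_\ZZ$ by blowing up the closures of the same centers. Apart from the first, each closure maps isomorphically onto the subscheme $a^2+b^2=0$ of $\PP^1_\ZZ$, which is $\Spec\ZZ[i]$. So $\mX$ is regular.

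Let $D$ be the sum of the strict transforms of all invariant divisors except $g=0$. Then $-K_X-D$ is the pullback $H$ of a line, so the pair is weakly log Fano. Geometrically, $D$ is a chain with middle component $S$, and complex conjugation reverses it. Thus $D(\RR)=S(\RR)$, and $S$ is the only minimal stratum. Put $\chi=u/\bar u$, and let $x\in S(\QQ)$ be the point with $(a:b)=(2:1)$, so that
\[
\chi(x)=c=(2+i)/(2-i).
\]
On $\mU_R$, we have
\begin{equation}\label{eq:divchi}
\dv\chi=5(E_5^+-E_5^-)+7(E_7^+-E_7^-),
\end{equation}
and these four divisors are disjoint. Since $c$ has valuation $1$ at $2+i$, no integral point satisfies $\chi=c$.

The total transform of $a^2+b^2=0$ has class $2H$ and multiplicities $2$, $7$, $9$ along $S$, $E_5$, $E_7$. For a suitable exceptional divisor $G$ and large $n$, the class $L=2nH-G$ is ample and can therefore be written as
\begin{equation}\label{eq:Lsurface}
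L=sS+c_5E_5+c_7E_7+\Delta,\qquad s>0,\quad0<c_5<c_7,
\end{equation}
with $\Delta$ supported on $D-S$. Set $\gamma=s+c_5$.

\begin{lemma}\label{lem:points}
Let $\xi,\eta\in\ZZ[i]$ be such that $\xi,\bar\xi,\eta,\bar\eta$ are pairwise coprime, and let $g\ne0$ be an integer prime to $\Nm(\xi\eta)$. Let $y\in X(\QQ)$ be given by $u=\xi^6\bar\xi\eta^8\bar\eta/g$. If
\[
\theta_5(y)\equiv1\bmod\xi\quad\text{and}\quad\theta_7(y)\equiv1\bmod\eta,
\]
then $y$ is integral. The ideals of the closures of $E_5$ and $E_7$ pull back along $y$ to $(\Nm\xi)$ and $(\Nm\eta)$.
\end{lemma}
\begin{proof}
At a prime not dividing $\Nm(\xi\eta)$, the point $y$ avoids the total transform of $a^2+b^2=0$. A prime dividing $\Nm\xi$ is odd and split. Let $\fp$ be its factor dividing $\xi$. Then $\theta_5(y)$ is a unit at $\fp$, and $v_\fp(\bar u)=v_\fp(\xi)$. So $y$ lies $\fp$-adically in the chart
\[
\Spec R\big[\bar u,\ (\theta_5-1)/\bar u,\ \theta_5^{-1}\big]\subset\mU_R.
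\]
This chart misses $E_7$, and $\bar u$ is an equation of $E_5$ on it. Primes dividing $\Nm\eta$ are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:hilbert}
The set $\mU(\ZZ)$ is not thin.
\end{lemma}
\begin{proof}
Use $u$ to identify an open subset of $X$ with $R_{K/\QQ}\mathbb G_{\mathrm m}$. By \cite[\S\,3.6]{Serre}, a thin set misses some residue class $u_0\in(\ZZ[i]/n)^\times$ for some $n$ prime to $70$. We show that every such class contains an integral point.

By Dirichlet's theorem for $K$, there are $\xi,\eta$ with distinct prime norms such that
\[
\xi\equiv u_0^3,\quad\eta\equiv u_0^{-2}\pmod n,\qquad\xi\equiv\eta\equiv1+i\pmod{35}.
\]
Both norms are $2$ modulo $35$. Hence every unit of the prime fields $\ZZ[i]/\xi$ and $\ZZ[i]/\eta$ is both a fifth and a seventh power. Now $\theta_p(y)$ is $g^p$ times a factor that is independent of $g$ and a unit at the relevant prime. So we can solve both congruences of Lemma~\ref{lem:points} together with $g\equiv\Nm(\xi\eta)\bmod n$. Then $u\equiv\xi^5\eta^7\equiv u_0\bmod n$.
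\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The number $\tan(\frac15\arg(2+i))$ is irrational, since $c$ is not a fifth power in $K$. Of two consecutive convergents $b'/a'$ of it, at least one has $a'+b'$ odd. Setting $\xi=a'+b'i$, we obtain infinitely many $\xi$ prime to $\bar\xi$ with
\[
0<|(\xi/\bar\xi)^5-c|\ll1/\Nm\xi.
\]
Take $\eta=1$ and any $g\equiv\xi^7+\bar\xi^7\bmod\Nm\xi$ with $|\xi|^9\le g\le2|\xi|^9$. Then $\theta_5(y)=(g/\bar\xi^7)^5\equiv1\bmod\xi$, so Lemma~\ref{lem:points} applies. The functions $u$ and $\chi-c$ are local parameters at $x$ over $K$, the first is an equation of $S$, and $|u|\asymp1/\Nm\xi$. Using \eqref{eq:Lsurface}, we get
\[
d_\infty(x,y)\asymp1/\Nm\xi,\qquad H_L(y)\asymp|u|^{-s}(\Nm\xi)^{c_5}\asymp(\Nm\xi)^\gamma.
\]
These points lie on infinitely many fibers of $\chi$, and the number of choices for $g$ tends to infinity. They are therefore Zariski dense, which proves the first inequality.

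Suppose that a curve has $\alpha(x,\mC_0)\le\gamma$, and take $\phi,q,\mu$ from Lemma~\ref{lem:lower}. As $C\cap D=\{x\}$, we have $\Delta\cdot C=0$ and $S\cdot C\ge\mu$. Hence
\[
c_5\,E_5\cdot C+c_7\,E_7\cdot C\le c_5\mu.
\]
The function $\chi\circ\phi$ is nonconstant, since $C$ contains both $x$ and integral points. By \eqref{eq:divchi} and Lemma~\ref{lem:rigid}~(i), we have $E_5\cdot C+E_7\cdot C\ge\mu$. It follows that $E_7\cdot C=0$ and $E_5\cdot C=\mu$. By Lemma~\ref{lem:rigid}~(ii), the compositum of the quadratic fields $K$ and $\QQ(q)$ contains a primitive fifth root of unity. This is impossible, as the fifth cyclotomic field is cyclic of degree four.
\end{proof}

\section{Surfaces}\label{sec:surfaces}
To prove Theorem~\ref{thm:surfaces}, it suffices to find a dense open $V$ and $\delta\le\infty$ with
\begin{equation}\label{eq:goal}
\alpha(x,\mC_0)\le\delta\le\alpha(x,\mU\cap V)
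\end{equation}
for some log rational or toroidal $C$. Indeed, $\alpha(x,\mU)$ is then attained on $C$ or on one of the finitely many curves outside $V$, and Lemma~\ref{lem:lower} applies to the latter. The same reduction is used for rational points in \cite{MS,LMS}.

\subsection{Minimal pairs}
Consider smooth projective surfaces $X$ with $X(k)$ not thin and a boundary $B\ne0$ having at worst nodes, such that $M=-K_X-B$ is big and nef. An \emph{inner} blow-up has a smooth closed point of $B$ as its center and takes the strict transform as the new boundary. A \emph{corner} blow-up has a node as its center and takes the reduced total transform. Both pull back $M$. The following lemma extends the classical description of the ample case (see \cite{Maeda}).

\begin{lemma}\label{lem:mmp}
Such a pair arises by inner and corner blow-ups from a pair $(X_0,B_0)$ without geometric $(-1)$-curves orthogonal to $M$. Geometrically, either $X_0=\PP^2$ and $\deg B_0\le2$, or $X_0=\FF_a$ and $B_0$ consists of a section and at most two fibers. If $B_0$ is reducible with all geometric components defined over $k$, then $X_0$ is split toric with $B_0$ invariant.
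\end{lemma}
\begin{proof}
A $(-1)$-curve $E$ with $M\cdot E=0$ has $B\cdot E=1$. Two such curves are disjoint by the Hodge index theorem. Contracting a Galois orbit of them thus undoes an inner or corner blow-up. Repeat this until none is left.

Over $\bar k$, choose an extremal ray on which $B_0$ is positive. It is $K_{X_0}$-negative, and it is not spanned by a $(-1)$-curve, which would be orthogonal to $M$. So $X_0$ is $\PP^2$, or a $\PP^1$-bundle whose fiber $F$ has $M\cdot F=B_0\cdot F=1$. In the latter case, $B_0$ consists of a section $S$ and $j$ fibers, with $0\le M\cdot S=2-2g(S)-j$. If $g(S)=1$, the weak Mordell--Weil theorem would make $X(k)$ thin.

The last claim is clear for two lines in $\PP^2$. Otherwise, $X_0=\FF_a$ over $k$ and $j\ge1$. Let $S_0$ be a section with $S_0^2=-a$. If $S\ne S_0$, then $0\le M\cdot S_0=2-a-S\cdot S_0-j$. Here $S\cdot S_0>0$ would give $a=0=M\cdot S_0$, contradicting bigness. So $S$ equals $S_0$ or is disjoint from it, and the claim follows.
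\end{proof}

\subsection{Toric models}
Assume that $x$ is a node with rational branches, or that $D$ is smooth and $M^2\ge2$. Let $X'\to X$ be the blow-up in $x$, with exceptional curve $E$, and let $\widetilde D$ be the preimage of $D$. We claim that $X'$ has a boundary $B\supseteq\widetilde D$ as above which is reducible with all geometric components defined over $k$.

For a node, take $B=\widetilde D$. By Lemma~\ref{lem:mmp}, it is a chain, and the Galois group cannot reverse it. For smooth $D$, let $(X_0,D_0)$ be a minimal pair for $(X,D)$ and $x_0$ the image of $x$. On $X_0$, either $M$ is very ample, or $0=M\cdot S_0=2-a-D_0\cdot S_0$ with $a\ge2$ and $S_0\ne D_0$. In the second case, $M$ maps $X_0=\FF_2$ to a quadric cone and $x_0$ to a smooth point. In both cases, the blow-up of $x_0$, with exceptional curve $E_0$ added to the boundary, has nef log anticanonical class $M-E_0$. This class is big as $M^2\ge2$. We reach $X'$ by corner blow-ups above $x_0$ and inner blow-ups elsewhere, which proves the claim.

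Apply Lemma~\ref{lem:mmp} to $(X',B)$, and perform the corner blow-ups and the inner blow-ups in torus-fixed points first. We obtain a split toric surface $Y$ with invariant boundary and a composition $\pi\colon X'\to Y$ of inner blow-ups, none of them above a fixed point. Let $\cA$ be the set of boundary rays. The convex function $\psi$ of the log anticanonical divisor is $0$ on $\cA$ and $1$ on the other rays. By bigness,
\begin{equation}\label{eq:psi}
\psi(-n_\rho)\ge1\qquad(\rho\in\cA).
\end{equation}

Let $D_\rho\subset X'$ be the strict transforms of the invariant divisors; $E$ is one of them. Let $F_i$ be the total transforms of the exceptional divisors of $\pi$, and let $F_\rho$ be the sum of those above the divisor of $\rho$. Write
\[
L=\sum_\rho a_\rho(D_\rho+F_\rho)-\sum_ib_iF_i.
\]
As $L$ is nef on $X'$, all $b_i\ge0$. Moreover, if $F_\rho\ne0$, the largest coefficient $b_\rho$ occurring in $F_\rho$ belongs to a center $z_\rho$ on $Y$ itself.

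Call all nonzero $F_\rho$ and all $D_\rho$ \emph{admissible}, with one exception: if $\fo^\times$ is finite, exclude the components of $\widetilde D$ that are disjoint from $E$. An admissible $G$ has the vector $n_G=n_\rho$ and the cost $c_G=a_\rho$ if $G=D_\rho$, or $c_G=a_\rho-b_\rho$ if $G=F_\rho$. Define
\begin{equation}\label{eq:lp}
\delta=c_E+\inf\Big\{\sum_G\ell_Gc_G\ \Big|\ \ell_G\ge0,\ \ n_E+\sum_G\ell_Gn_G=0\Big\}.
\end{equation}

\begin{lemma}\label{lem:lp}
We have $\delta>-\infty$ and $\alpha(x,\mU\cap T)\ge\delta$.
\end{lemma}
\begin{proof}
We first show that every relation $\sum\ell_Gn_G=0$ with $\ell_G\ge0$ has nonnegative cost. We may assume that it is minimal and integral, so that it has two or three terms. It defines a nef class $\beta_0$ on $Y$ with intersection numbers $\ell_G$. Over $\bar k$, for each term with $G=F_\rho$, subtract from $\pi^*\beta_0$ the total exceptional class of one point of $z_\rho$, multiplied by $\ell_G$. The resulting class $\beta$ has $L\cdot\beta=\sum\ell_Gc_G$. It suffices to prove that $\beta$ is effective.

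By \eqref{eq:psi}, some term has its ray outside $\cA$. With two terms, $\beta$ is therefore a multiple of a fiber class minus at most one exceptional class, hence effective. With three terms, scale so that $\ell_1=|\det(n_2,n_3)|$ and cyclically. Then $\beta_0^2=\ell_1\ell_2\ell_3$. If $J$ indexes the terms of type $F_\rho$, we get
\[
\beta\cdot(\beta-K_{X'})=\ell_1\ell_2\ell_3-\sum_{j\in J}\ell_j^2+\sum_{j\notin J}\ell_j.
\]
By \eqref{eq:psi} and convexity, $\ell_j\le\sum_{i\notin J}\ell_i$ for $j\in J$. If $J=\{1\}$, then $\ell_1\le\ell_2+\ell_3\le\ell_2\ell_3+1$, so the expression is nonnegative. If $J=\{1,2\}$ with $\ell_1\le\ell_2\le\ell_3$, it is at least $(\ell_1-1)(\ell_2^2-\ell_1)\ge0$. The case $J=\emptyset$ is clear. As $K_{X'}-\beta$ has negative degree against ample classes from $Y$, Riemann--Roch shows that $\beta$ is effective.

By linear programming duality, $\delta>-\infty$, and for each real $\delta'\le\delta$ there is a linear form $m$ with $c_G+\langle m,n_G\rangle\ge0$ for all admissible $G$ and $c_E+\langle m,n_E\rangle\ge\delta'$. Hence $L$ is $\RR$-linearly equivalent to $\delta'E$, plus an effective divisor outside $T$, plus a combination of the excluded $D_\rho$. If there are excluded divisors, then $v$ is the only archimedean place, so their logarithmic heights are bounded on integral points near $x$. Since $H_E(y)\gg d_v(x,y)^{-1}$, the claim follows.
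\end{proof}

\begin{lemma}\label{lem:realize}
Some log rational or toroidal curve has $\alpha(x,\mC_0)\le\delta$.
\end{lemma}
\begin{proof}
If $\delta=\infty$, take a one-parameter subgroup of $T$. Otherwise, take an optimal vertex of \eqref{eq:lp}:
\[
n_E+\ell n_G+\ell'n_{G'}=0,\qquad\ell\in\QQ_{\ge0},\quad\ell'\in\QQ_{>0},
\]
where $\ell=0$ or $n_G,n_{G'}$ are independent. By \eqref{eq:psi}, we may assume that the ray of $G'$ is not in $\cA$. For a general integral point $y\in T(k)$ and a sufficiently divisible $n$, consider
\[
\phi(t)=y\,f(t)^{n_G}\,g(t)^{n_{G'}},
\]
with coprime polynomials $f,g$ of degrees $n\ell,n\ell'$ and $f(0)=g(0)=1$. The order vector at $\infty$ is $n\,n_E$. Provided that $\pi\phi(\infty)$ is not a center of $\pi$, the local parameters at $x$ vanish to order at least $n$. We arrange $\deg\phi^*L\le n\delta$ and apply Lemma~\ref{lem:upper}.

If $\ell=0$ or $G=D_\rho$, take $f=(1-t)^{n\ell}$ and $g=(1+t)^{n\ell'}$. The proviso holds as $y$ is general, and the degree is at most $n\delta$. Only $\infty$ and $1$ can map to $\widetilde D$. So we are done unless $\fo^\times$ is finite, $\ell>0$, and $G\subset\widetilde D$. In that case, $G$ is adjacent to $E$, and we take $f=1$ instead. The order vector at $\infty$ becomes $n(n_E+\ell n_G)$, with the same degree bound and order of vanishing.

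Now let $G=F_\rho$ and $\ell>0$. Then $\ell\le\psi(n_E+\ell'n_{G'})\le\ell'$. Let $\chi$ and $\chi_E$ be primitive characters orthogonal to $n_G$ and $n_E$. They are independent, and their pairings $e$ and $e'$ with $n_{G'}$ are nonzero. Choose $\theta\in\bar k$ with $\chi(y)\theta^e=\chi(z_\rho)$. Let $f$ be irreducible of degree $n\ell\ge2$ with $k(\theta)\subseteq k[t]/(f)$, and let $g_0$ of degree less than $n\ell$ represent $\theta$. With $\kappa=1-g_0(0)$, put
\[
g=g_0+(\kappa+\lambda t^{n(\ell'-\ell)})f,
\]
where $\lambda\in k$ is general if $\ell<\ell'$, and $\lambda=0$ if $\ell=\ell'$. At each root of $f$, the map $\pi\phi$ crosses the boundary transversally in $z_\rho$. So $\phi$ misses $B$ there and meets the exceptional divisor. This lowers the degree by $n\ell b_\rho$, as required.

It remains to check the proviso and that $\deg g=n\ell'$. For $\ell<\ell'$, both follow from the choice of $\lambda$. For $\ell=\ell'$, we need that $\kappa\ne0$ and that $\chi_E(\pi\phi(\infty))=\chi_E(y)\kappa^{e'}$ avoids a finite set. If $\theta\notin k$, then $g_0$ is nonconstant, and translating $t$ in $f$ and $g_0$ makes $\kappa$ general. If $\theta\in k$, then $\kappa=1-\theta$. Failure would impose one of finitely many nontrivial algebraic relations on $\chi(y)$ and $\chi_E(y)$, which a general $y$ does not satisfy.
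\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Lemmas~\ref{lem:lp} and~\ref{lem:realize} give \eqref{eq:goal} in case (ii) and for nodes with rational branches.

Let $x$ be a node with conjugate branches. Then no geometric component of the chain $D$ is Galois stable. By Lemma~\ref{lem:mmp}, $X$ arises by inner blow-ups alone from a plane or a smooth quadric, with $D_0$ a pair of conjugate lines. In the notation above, $L=tD_0-\sum b_iF_i$ for some $t\in\QQ$. All $b_i\le t$: on the plane, intersect with a line joining conjugate centers on the two components; on the quadric, with a ruling through a center. Thus $L-tD$ is effective, and \eqref{eq:liouville} gives the lower bound $\delta=2t$ on a dense open set. A line, or a smooth plane section of the quadric, through $x$ and a general integral point meets $D_0$ only in $x$. It has $L$-degree $2t$, so Lemma~\ref{lem:upper} completes (i).

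In case (iii), we have $X=X_0$, and $D$ has at most two geometric components. If it has two, their intersection is the only minimal stratum, and (i) applies. No ample class on $\FF_a$ has degree one. So by (ii), we are left with $X=\PP^2$, the conic $D\colon x_0x_2=x_1^2$, the point $x=(0:0:1)$, and $L=\cO(1)$.

If $\fo^\times$ is infinite, the line through $x$ and a general integral point gives \eqref{eq:goal} with $\delta=1$. Otherwise, consider $f=x_0^2/(x_0x_2-x_1^2)$. Its values on $\mU(\fo)$ have bounded denominators, so $|f|_v\gg1$ at integral points with $x_0\ne0$. In the chart $x_2=1$ near $x$, this forces $|x_0|_v\ll|x_1|_v^2$. Hence $H_L(y)\gg|x_0|_v^{-1}\gg d_v(x,y)^{-2}$. The level set of $f$ through a general integral point is a smooth conic meeting $D$ only in $x$. It gives \eqref{eq:goal} with $\delta=2$.
\end{proof}

\end{document}
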